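\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\gt{\tilde{g}}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\st{st}
\DeclareMathOperator\tor{Tor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\chr{char}

\begin{document}

\title{Equality in the generalized lower bound theorem for manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when equality holds in the generalized lower bound inequality
$\gt_r\geq 0$ for a connected $(d-1)$-dimensional homology manifold whose
vertex links have the weak Lefschetz property. For every $r\leq d/2$,
equality holds exactly when the manifold is $(r-1)$-stacked. The case
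$d=2r$ answers a question of Murai and Nevo. We also confirm Bagchi's
conjectured description of equality in the stronger inequality involving
$\mu$-numbers.

The hypothesis on the links is automatic in characteristic two, and for
triangulated topological manifolds it is automatic in characteristic zero
as well. In these cases our results complete the proof of Bagchi's
generalized lower bound conjecture for manifolds.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.}
05E45, 13F55, 13D45, 57Q15

\section{Introduction}

Many lower bounds on face numbers come from multiplying by a linear form
in an Artinian reduction of the face ring. This is how Stanley \cite{St80}
proved that a simplicial $d$-polytope has $g_r\geq 0$ for $r\leq d/2$. It
is also how Murai and Nevo \cite{MN13} proved that $g_r=0$ only for
$(r-1)$-stacked polytopes, as conjectured in \cite{MW}. For a connected
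$(d-1)$-dimensional homology manifold the corresponding inequality involves
the reduced Betti numbers:
\begin{equation}\label{GLB}
\gt_r:=g_r-\binom{d+1}{r}
\left(\beta_{r-1}-\beta_{r-2}+\cdots\pm\beta_0\right)\geq 0,
\qquad 1\leq r\leq d/2.
\end{equation}
The case $r=2$ was conjectured by Kalai \cite{Ka} and proved in
\cite{NS-socle, Mu}. When the vertex links have the weak Lefschetz property
(WLP), Eq.~(\ref{GLB}) is known for all $r$; see \cite{NS-DS, MN14} for
orientable manifolds and \cite{Mu, MuNo} for the general case.

Less is known about equality. For orientable manifolds whose links have the
WLP and for $r<d/2$, Murai and Nevo showed that $\gt_r=0$ characterizes the
$(r-1)$-stacked manifolds. They asked whether the same is true when $d=2r$
\cite[Question 5.10]{MN14}; see also \cite[Problem 5.3]{NS-socle} and the
survey \cite{KN}. Extending a conjecture from \cite{BD}, Bagchi
\cite[Conjecture 3]{Ba} proposed that Eq.~(\ref{GLB}) and this
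characterization hold for all connected homology manifolds and all
$r\leq d/2$. He verified this for $d=4$ and for the manifolds he calls
locally tame, and Murai \cite{Mu} treated $r=2$. The middle degree is
special because the links seem to carry no information. If $r<d/2$, then
$\gt_r=0$ forces $g_r=0$ for every vertex link, and the theorem for spheres
applies. If $d=2r$, then every vertex link has $g_r=0$, whatever the
manifold. Here we prove that the answer to the question of Murai and Nevo
is yes in every dimension, with or without orientability.

The starting point is the method that Novik and Swartz use for
pseudomanifolds with isolated singularities \cite[Section 4]{NS-isol}, and
which has its origin in \cite{NS-socle}. They compute what local cohomology
contributes to an Artinian reduction, show that a large part of this
contribution is socle, and discard that part from a Lefschetz map inherited
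from the links. We follow the vector spaces in this argument as well as
their dimensions. Once the topological contributions are accounted for,
$\gt_r=0$ says that a Lefschetz element $\omega$ is invertible, so that
there are operators $\omega^{-1}x_v$, one for each vertex. The new
observation is that Poincar\'e duality forces these operators to commute.
Their nonzero squarefree products turn out to be the faces of a stacked
manifold that bounds the given one.

The WLP is a theorem for $\Z/2\Z$-homology spheres in characteristics two
and zero, so there our results are unconditional. In odd characteristic,
and for rational homology manifolds that are not $\Z/2\Z$-homology
manifolds, we keep it as a hypothesis, as Murai and Nevo do. We do not
claim Bagchi's conjecture without this hypothesis in those cases.

Section \ref{prelim} collects the background. In Section \ref{localcoh} we
realize $\gt_r$ as the dimension of a cokernel, and in Section
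\ref{spheres} we show that commuting operators detect stacked spheres. The
main result, Theorem \ref{main}, is proved in Section \ref{manifolds}.
Section \ref{mu} settles the case of equality in Bagchi's inequality for
$\mu$-numbers. We close with some examples, among them the minimum number
of vertices in a triangulation of $SU(3)/SO(3)$.

\section{Preliminaries}\label{prelim}

Throughout, $\kk$ is an infinite field, and homology has coefficients in
$\kk$ unless others are indicated. For undefined terms and for the standard
facts quoted below see \cite{St96, BH}.

\subsection{Simplicial complexes}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with vertex set
$V$ and with $f_i$ faces of dimension $i$. Its $h$- and $g$-numbers are
given by
$$\sum_i h_it^i=\sum_i f_{i-1}t^i(1-t)^{d-i},\qquad g_i=h_i-h_{i-1}.$$
We write $\beta_i=\dim_\kk\tilde H_i(\Delta)$ and
$\alpha_r=\sum_{i=0}^{r-1}(-1)^{r-1-i}\beta_i$. Thus
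$\alpha_{r}+\alpha_{r+1}=\beta_r$, and
\begin{equation}\label{gtilde}
\gt_r=g_r-\binom{d+1}{r}\alpha_r
=\sum_{j=0}^r(-1)^{r-j}\binom{d+1-j}{r-j}f_{j-1}-\binom{d+1}{r}\alpha_r.
\end{equation}

The link and the closed star of a face $F$ are denoted by $\lk F$ and
$\st F$. A pure complex is a {\em homology manifold} if the link of every
nonempty face has the homology of a sphere of the appropriate dimension. It
is a {\em homology sphere} if this also holds for the empty face. A
connected $(d-1)$-dimensional homology manifold is {\em orientable} if
$\beta_{d-1}=1$; this is always so when $\chr\kk=2$. A pure complex is
{\em Buchsbaum} if its vertex links are Cohen--Macaulay (CM).

In a {\em homology manifold with boundary} the link of a nonempty face may
also be acyclic. The faces with acyclic links, together with the empty
face, must form a homology manifold of one dimension less, the
{\em boundary}. A {\em homology ball} is an acyclic homology manifold with
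boundary whose boundary is a homology sphere.

\begin{defn}
An $e$-dimensional homology manifold with boundary is
{\em $(r-1)$-stacked} if all of its faces of dimension at most $e-r$ lie in
the boundary. A homology manifold is {\em $(r-1)$-stacked} if it is the
boundary of an $(r-1)$-stacked homology manifold with boundary. It is
{\em locally $(r-1)$-stacked} if every vertex link is the boundary of an
$(r-1)$-stacked homology ball.
\end{defn}

\subsection{Face rings}

Let $S=\kk[x_v:v\in V]$, let $\mm$ be its irrelevant ideal, and let
$\kk[\Delta]=S/I_\Delta$ be the face ring. We abbreviate ``linear system of
parameters'' to l.s.o.p.

Suppose that $C$ is an $e$-dimensional CM complex with $h$-polynomial
$h(t)$. The canonical module $\Omega$ of $\kk[C]$ is a multigraded maximal
CM module, and $\Hom(-,\Omega)$ is a duality on maximal CM modules. The
Hilbert series of $\Omega$ is $t^{e+1}h(1/t)/(1-t)^{e+1}$. By Hochster's
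formula, $\Omega$ lives in nonnegative multidegrees whose supports are
faces, and in a multidegree with support $F\in C$ its dimension is
$\beta_{e-|F|}(\lk F)$. Comparing initial degrees in these two descriptions
gives
\begin{equation}\label{stacked-h}
h_i(C)=0\quad\mbox{for } i\geq r,\mbox{ if $C$ is an $(r-1)$-stacked
homology ball and } r\leq e+1.
\end{equation}

If $L$ is an $(e-1)$-dimensional homology sphere, then $\kk[L]$ is its own
canonical module. For every l.s.o.p.~$\Theta$, the ring
$A=\kk[L]/(\Theta)$ is Gorenstein with socle in degree $e$, and
$\dim_\kk A_i=h_i(L)$. We say that $L$ has the {\em weak Lefschetz
property} if for some $\Theta$ and some linear form $\omega$ the map
$\cdot\,\omega:A_{i-1}\to A_i$ is injective for all $i\leq(e+1)/2$. We call
such a pair $(\Theta,\omega)$ a {\em Lefschetz pair} if, in addition, all
maximal minors of the coefficient matrices of $\Theta$ and of
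$(\Theta,\omega)$ are nonzero. If $L$ has the WLP, then a generic pair is a
Lefschetz pair.

\begin{theorem}\label{WLP} {\rm \cite{PP, APP, KX}}
If $\chr\kk$ is $2$ or $0$, then every $\Z/2\Z$-homology sphere has the WLP
over $\kk$.
\end{theorem}

The statement in characteristic zero follows from the one in characteristic
two, because an integer polynomial that is nonzero modulo $2$ is nonzero.

\subsection{Stars}\label{stars}

Let $\Delta$ be pure and let $\Theta=\{\theta_1,\dots,\theta_d\}$ be an
l.s.o.p.~for $\kk[\Delta]$. For a face $F$ put
$$A^F=\kk[\st F]/(\Theta),\qquad A=A^\emptyset=\kk[\Delta]/(\Theta).$$
We write $A^v$ and $A^{vw}$ when $F$ is a vertex or an edge. For
$F\subseteq G$ there is a surjective restriction map $A^F\to A^G$. If
$w\notin F$, then multiplication by $x_w$ on $A^F$ is zero unless
$F\cup\{w\}$ is a face. In that case it is the restriction to
$A^{F\cup\{w\}}$ followed by a map $x_w:A^{F\cup\{w\}}\to A^F$.

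Using one of the forms in $\Theta$ to eliminate $x_v$ identifies $A^v$ with
an Artinian reduction $\kk[\lk v]/(\Theta^v)$. It takes a linear form
$\omega$ to a linear form $\omega^v$ in the vertices of $\lk v$. Every pair
of the right size occurs as $(\Theta^v,\omega^v)$. Consequently, if
$\Delta$ is a homology manifold whose vertex links have the WLP, then for
generic $\Theta$ and $\omega$ all of the $(\Theta^v,\omega^v)$ are
Lefschetz pairs. We always make such a choice.

\begin{lemma}\label{gysin} {\rm (See \cite[Proposition 4.24]{Sw09}.)}
If $\Delta$ is a connected orientable homology manifold of dimension
$d-1\geq1$, then $\dim_\kk A_d=1$, and $x_v:A^v\to A$ is injective for
every vertex $v$.
\end{lemma}

The reason is that any facet monomial spans $A_d$, so the map does not
vanish on the socle of the Gorenstein ring $A^v$. Applying the lemma to
$\lk w$ shows that in any homology manifold of dimension at least two, the
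map $x_v:A^{vw}\to A^w$ is injective for every edge $\{v,w\}$.

\section{Local cohomology and the $\gt$-numbers}\label{localcoh}

In this section we describe the two places where the cohomology of $\Delta$
enters the comparison between $A$ and the rings $A^v$.

\begin{defn}
Let $Z$ be the graded $S$-module of all families
$u=(u^v)_{v\in V}\in\bigoplus_v A^v$ such that $u^v$ and $u^w$ have the
same restriction to $A^{vw}$ for every edge $\{v,w\}$. Let $B\subseteq Z$
be the image of the restriction map $A\to Z$.
\end{defn}

Note that the projections $B\to A^v$ and $Z\to A^v$ are surjective.

\begin{theorem}\label{exact}
Let $\Delta$ be a $(d-1)$-dimensional Buchsbaum complex. Then there is an
exact sequence of graded $S$-modules
$$0\to N'\to A\to Z\to N''\to 0$$
in which $\mm N'=\mm N''=0$, $\dim_\kk N'_j=\binom dj\beta_{j-1}$, and
$\dim_\kk N''_j=\binom dj\beta_j$. Moreover,
$$\dim_\kk B_j=h_j-\binom dj\alpha_j\qquad\mbox{and}\qquad
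\dim_\kk Z_j=h_j+\binom dj\alpha_{j+1}.$$
\end{theorem}

This combines Schenzel's formula \cite{Sch}, the socle found in
\cite{NS-socle}, and the partition of unity of \cite{A, AY}. We include the
proof, which uses the partition complex of \cite{AY} to compute local
cohomology.

\begin{proof}
For $i\geq-1$ let $P^i=\bigoplus_{|F|=i+1}\kk[\st F]$. The restriction
maps, with the usual simplicial signs, make $P$ a complex of multigraded
$S$-modules with $P^{-1}=\kk[\Delta]$. In a multidegree whose support is a
nonempty face $G$, it is the augmented cochain complex of $\st G$, which is
exact. In degree zero it is the augmented cochain complex
$\tilde C(\Delta)$. So the projection $P\to P/P_{>0}=\tilde C(\Delta)$ is a
quasi-isomorphism onto a complex annihilated by $\mm$.

Let $K$ be the Koszul complex on $\Theta$, placed in cohomological degrees
$-d,\dots,0$. It follows that $\mm$ annihilates $H^i(P\otimes_SK)$ and that
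$$H^i(P\otimes_SK)_j\cong\tilde H^{i+j}(\Delta)\otimes\Lambda^j\kk^d.$$
The star of every nonempty face is CM of dimension $d-1$. Hence
$P^{\geq0}\otimes_SK$ has the cohomology of $P^{\geq0}/\Theta P^{\geq0}$,
which is zero in negative degrees and is $Z$ in degree zero.

Now tensor $0\to P^{\geq0}\to P\to\kk[\Delta][1]\to0$ with $K$ and take
cohomology. We get the required sequence, with $N'=H^{-1}(P\otimes_S K)$
and $N''=H^0(P\otimes_S K)$. We also find that the Koszul homology
$H_a(\Theta;\kk[\Delta])_j$ has dimension $\binom dj\beta_{j-a-1}$ for
$a\geq1$. The alternating sum of these dimensions over all $a\geq 0$ is
$h_j$, and so $h_j=\dim_\kk B_j+\binom dj\alpha_j$. Adding
$\dim_\kk N''_j$ to $\dim_\kk B_j$ gives the formula for $Z_j$.
\end{proof}

\begin{corollary}\label{coker}
Let $\Delta$ be a $(d-1)$-dimensional homology manifold whose vertex links
have the WLP, and let $1\leq r\leq d/2$. Then multiplication by $\omega$
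maps $Z_{r-1}$ injectively into $B_r$, and the cokernel has dimension
$\gt_r(\Delta)$.
\end{corollary}

\begin{proof}
The image lies in $B_r$ since $\mm N''=0$. The map is injective because
each $\cdot\,\omega:A^v_{r-1}\to A^v_r$ is. Finally,
$\dim_\kk B_r-\dim_\kk Z_{r-1}
=g_r-\left[\binom dr+\binom d{r-1}\right]\alpha_r=\gt_r$.
\end{proof}

\section{Stacked spheres}\label{spheres}

Let $L$ be an $(e-1)$-dimensional homology sphere. For $r\leq e/2$ the
theorem of Murai and Nevo recognizes $(r-1)$-stackedness from the vanishing
of $g_r$. We need a criterion that is also valid when $e=2r-1$, where $g_r$
always vanishes. Write $L\langle r\rangle$ for the complex consisting of
those sets of vertices of $L$ all of whose subsets of size at most $r$ are
faces of $L$.

\begin{theorem}\label{local}
Let $L$ be an $(e-1)$-dimensional homology sphere with a Lefschetz pair
$(\Theta,\omega)$, let $A=\kk[L]/(\Theta)$, and let $1\leq r\leq(e+1)/2$.
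Suppose that $\cdot\,\omega:A_{r-1}\to A_r$ is bijective and that the
operators $X_w=\omega^{-1}x_w$ on $A_{r-1}$ commute. Then
\begin{enumerate}
\item $L\langle r\rangle$ is an $(r-1)$-stacked homology ball with boundary
$L$, and
\item a set $\tau$ of vertices is a face of $L\langle r\rangle$ if and only
if $X_\tau:=\prod_{w\in\tau}X_w$ is nonzero.
\end{enumerate}
\end{theorem}

The outline of the proof of Part 1 is that of \cite{MN13}: first show that
$L\langle r\rangle$ is CM, and then identify its canonical module. The
commutation hypothesis, a device familiar from border bases \cite{Mo},
supplies the extra degree of regularity that is missing when $e=2r-1$.

For the rest of the section $S$ is the polynomial ring on the vertices of
$L$, $I=I_L$, and $J$ is the ideal generated by the elements of $I$ of
degree at most $r$. Put $C=L\langle r\rangle$, so that $\kk[C]=S/J$, and
put $T=\kk[C]/(\Theta)$. Both lemmas below assume the hypotheses of the
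theorem.

\begin{lemma}\label{T}
The form $\omega$ is a nonzerodivisor on $T$. For $u\in T_{r-1}=A_{r-1}$
and any set $\tau$ of vertices, $x_\tau u=\omega^{|\tau|}X_\tau u$ in $T$,
where $x_\tau=\prod_{w\in\tau}x_w$.
\end{lemma}

\begin{proof}
The rings $T$ and $A$ agree in degrees at most $r$. In particular
$T_r=\omega T_{r-1}$, and hence $T_{i+1}=\omega T_i$ for all $i\geq r-1$.
So $\dim_\kk T_i\leq\dim_\kk A_{r-1}$ for these $i$.

Define a graded vector space $N$ by $N_i=A_i$ for $i<r-1$ and
$N_{r-1+j}=A_{r-1}z^j$ for $j\geq0$, where $z$ is a formal symbol. Let
$x_w$ act as it does on $A$ in degrees less than $r-1$, and by
$uz^j\mapsto(X_wu)z^{j+1}$ in the remaining degrees. The bijection
$uz\mapsto\omega u$ from $N_r$ to $A_r$ identifies $N$ with $A$ in degrees
at most $r$, together with the actions of the variables. Thus the variables
commute on $N_i$ for $i\leq r-2$. They commute on the other $N_i$ because
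the $X_w$ do. So $N$ is an $S$-module.

On $N_{\geq r-1}$ the form $\omega$ acts as multiplication by $z$. Hence
$N$ is generated by $1\in N_0$, and $\omega$ is a nonzerodivisor on $N$.
The generators of $J$ and the forms in $\Theta$ have degree at most $r$, so
they annihilate $1$. We obtain a surjection $T\to N$, which is an
isomorphism by the bound on $\dim_\kk T_i$. Both assertions hold in $N$.
\end{proof}

\begin{lemma}\label{CM}
The complex $C$ is CM of dimension $e$, and its $h$-polynomial is
$\gamma(t)=\sum_{i=0}^{r-1}g_i(L)t^i$.
\end{lemma}

\begin{proof}
Let $y$ be the sequence $(\Theta,\omega)$ and let $H=H_1(y;\kk[C])$ be its
first Koszul homology. The ring $\kk[C]/(y)=T/\omega T$ has Hilbert series
$\gamma(t)$, so it is enough to prove that $H=0$.

By Lemma \ref{T}, $H$ is a quotient of $H_1(\Theta;\kk[C])$. Since $\Theta$
is regular on $\kk[L]$, the sequence
\begin{equation}\label{ses}
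0\to I/J\to\kk[C]\to\kk[L]\to0
\end{equation}
shows that $H_1(\Theta;\kk[C])$ is a quotient of $H_1(\Theta;I/J)$. As
$I/J$ vanishes in degrees at most $r$, we conclude that $H$ vanishes in
degrees at most $r+1$.

Next let $\bar S=S/(y)$, a polynomial ring, and let $\bar J$ be the image
of $J$ in it. The exact sequence $0\to H\to J/yJ\to\bar J\to0$ of
$\bar S$-modules yields an exact sequence
$$\tor_2^{\bar S}(\bar S/\bar J,\kk)\to H\otimes_{\bar S}\kk\to
J\otimes_S\kk.$$
The ring $\bar S/\bar J$ lives in degrees at most $r-1$, so the first term
lives in degrees at most $r+1$. The last term lives in degrees at most $r$.
Therefore $H$ is generated in degrees at most $r+1$, and so $H=0$.
\end{proof}

With these two lemmas the theorem follows from duality.

\begin{proof}[Proof of Theorem \ref{local}]
Since $(A/\omega A)_r=0$, the WLP gives $g_i(L)=0$ for
$r\leq i\leq(e+1)/2$. By the symmetry of the $h$-vector,
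$$(1-t)\sum_i h_i(L)t^i=\gamma(t)-t^{e+1}\gamma(1/t).$$
Hence $I/J$ has the same Hilbert series as the canonical module $\Omega$ of
$\kk[C]$, and both vanish in degrees at most $e+1-r$. Note that
$e+1-r\geq r$.

By Eq.~(\ref{ses}) and Lemma \ref{CM}, $I/J$ is a maximal CM module over
$\kk[C]$, and so is $M=\Hom(I/J,\Omega)$. Dualizing Eq.~(\ref{ses}) gives
an exact sequence of multigraded modules
$$0\to\Omega\to M\to\kk[L]\to0.$$
Thus $M$ has the same Hilbert series as $\kk[C]$. Being maximal CM, it is
generated in degrees at most $\deg\gamma\leq r-1$. In these degrees
$M\to\kk[L]$ is bijective. So the element of $M$ of multidegree zero that
maps to $1$ generates $M$, and comparing Hilbert series shows that
$M\cong\kk[C]$. Dualizing again, $I/J\cong\Omega$ as multigraded modules.

Hochster's formula now says that $\beta_{e-|F|}(\lk_CF)$ is $0$ for
$F\in L$ and is $1$ for $F\in C\setminus L$. Since $C$ is CM, it is a
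homology ball with boundary $L$. Every face of $C\setminus L$ has at least
$e+2-r$ vertices, so $C$ is $(r-1)$-stacked. This proves Part 1.

If $\tau\notin C$, then $x_\tau=0$ in $T$, and $X_\tau=0$ by Lemma \ref{T}.
If $\tau\in C$, choose a facet $\sigma\supseteq\tau$ of $C$. It has $e+1$
vertices. By Cramer's rule and the condition on minors, the equations
$\Theta=0$, $\omega=1$ have a solution whose support is exactly $\sigma$.
Evaluation at this point is a homomorphism $T\to\kk$ that does not vanish
on $x_\tau\omega^{r-1}$. By Lemma \ref{T}, $X_\tau(\omega^{r-1})\neq0$.
\end{proof}

\section{Stacked manifolds}\label{manifolds}

We come to the main result of the paper.

\begin{theorem}\label{main}
Let $\Delta$ be a connected homology manifold of dimension $d-1\geq2$ whose
vertex links have the WLP, and let $1\leq r\leq d/2$. Then
$\gt_r(\Delta)\geq0$, and equality holds if and only if $\Delta$ is
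$(r-1)$-stacked.
\end{theorem}

Together with Theorem \ref{WLP} this gives the following.

\begin{corollary}\label{uncond}
The conclusion of Theorem \ref{main} holds for every connected
$\Z/2\Z$-homology manifold of dimension at least two, provided that
$\chr\kk$ is $2$ or $0$. In particular, for these fields it holds for every
triangulation of such a closed topological manifold.
\end{corollary}

The inequality is contained in Corollary \ref{coker}. That corollary also
shows that if $\gt_r(\Delta)=0$, then $\cdot\,\omega:Z_{r-1}\to B_r$ is
bijective. Since $\mm Z\subseteq B$, we can then define operators
$$X_w=\omega^{-1}x_w:Z_{r-1}\to Z_{r-1},\qquad w\in V.$$
As $B_r\to A^v_r$ is onto, each $\cdot\,\omega:A^v_{r-1}\to A^v_r$ is
bijective as well. The operators $X^v_w=\omega^{-1}x_w$ on $A^v_{r-1}$
satisfy $(X_wu)^v=X^v_wu^v$. The heart of the proof is the next lemma.

\begin{lemma}\label{commute}
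Let $\Delta$ and $r$ be as in Theorem \ref{main}, with $\gt_r(\Delta)=0$.
If $r<d/2$, or if $r=d/2$ and $\Delta$ is orientable, then the operators
$X_w$ commute.
\end{lemma}

\begin{proof}
Suppose first that $r<d/2$. Then $\cdot\,\omega:A^v_r\to A^v_{r+1}$ is
injective for every $v$. For $d\geq2r+2$ this is the WLP. For $d=2r+1$ the
map is dual to the bijection $A^v_{r-1}\to A^v_r$. So $\omega^2$ is
injective on $Z_{r-1}$, and the assertion follows from
$\omega^2X_vX_wu=x_vx_wu$.

Now let $d=2r$ and let $\Delta$ be orientable. Fix an isomorphism
$\deg:A_d\to\kk$, and for $a\in A^v_{d-1}$ put $\deg^v(a)=\deg(x_va)$. By
Lemma \ref{gysin}, $\deg^v$ induces a perfect pairing
$A^v_{r-1}\times A^v_r\to\kk$. Since $\mm N'=0$, the form
$(a,a')\mapsto\deg(aa')$ on $A_r$ descends to a form
$\langle\ ,\ \rangle$ on $B_r$.

Let $u\in Z_{r-1}$. The element $x_vu^v$ of $A_r$ restricts to
$x_vu\in B_r$. Indeed, multiplication by $x_v$ on $A^w$, $w\neq v$, is zero
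or factors through $A^{vw}$, where $u^v$ and $u^w$ agree. Therefore
\begin{equation}\label{pairing}
\langle x_vu,b\rangle=\deg^v(u^vb^v)\qquad\mbox{for all } b\in B_r.
\end{equation}
Here $u^v$ can be any element of $A^v_{r-1}$. So if $b$ is orthogonal to
$B_r$, then every $b^v$ is zero. In other words, $\langle\ ,\ \rangle$ is
nondegenerate.

Take distinct vertices $v,w$ and $u,u'\in Z_{r-1}$. By
Eq.~(\ref{pairing}),
$$\langle x_vX_wu,\ \omega u'\rangle
=\deg^v\left((\omega X_wu)^v\,(u')^v\right)
=\deg\left(x_vx_w\,u^v(u')^v\right).$$
If $\{v,w\}$ is not an edge, the right-hand side is zero. If it is an edge,
the right-hand side depends only on the restrictions of $u^v$ and $(u')^v$
to $A^{vw}$, and these are also the restrictions of $u^w$ and $(u')^w$. In
both cases it is symmetric in $v$ and $w$. Thus $x_vX_wu-x_wX_vu$ is
orthogonal to $\omega Z_{r-1}=B_r$, and so it is zero. Dividing by $\omega$
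gives $X_vX_wu=X_wX_vu$.
\end{proof}

For a vertex $v$ of $\Delta$ let $C_v=(\lk v)\langle r\rangle$. The
following lemma says that these complexes are balls and that they fit
together.

\begin{lemma}\label{glue}
Let $\Delta$ and $r$ be as in Theorem \ref{main}, with $\gt_r(\Delta)=0$.
Then
\begin{enumerate}
\item each $C_v$ is an $(r-1)$-stacked homology ball with boundary $\lk v$,
and
\item if $w\in\tau\in C_v$, then $(\tau\setminus\{w\})\cup\{v\}\in C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that Lemma \ref{commute} applies. Since
$Z_{r-1}\to A^v_{r-1}$ is onto, the operators $X^v_w$, $w\in V$, commute
for each fixed $v$. Part 1 follows from Theorem \ref{local}. Moreover, a
set $\tau\subseteq V\setminus\{v\}$ is a face of $C_v$ if and only if
$X^v_\tau\neq0$. (If $w\neq v$ is not a vertex of $\lk v$, then $X^v_w=0$.)

Let $w\in\tau\in C_v$. Choose $u\in Z_{r-1}$ with $(X_\tau u)^v\neq0$ and
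put $u'=X_{\tau\setminus\{w\}}u$. Then $x_w(u')^v\neq0$ in $A^v$, so the
common restriction of $(u')^v$ and $(u')^w$ to $A^{vw}$ is nonzero. The map
$x_v:A^{vw}\to A^w$ is injective, and hence $x_v(u')^w\neq0$. This says
that $X^w_vX^w_{\tau\setminus\{w\}}u^w\neq0$, which proves Part 2.

It remains to consider a nonorientable $\Delta$ with $d=2r$. Then
$\chr\kk\neq2$. Let $\hat\Delta$ be the orientation double cover, a
connected orientable homology manifold with the same vertex links as
$\Delta$. Writing $b_i$ for the unreduced Betti numbers, we can restate
Eq.~(\ref{gtilde}) as
$$\gt_r=\sum_{j=1}^r(-1)^{r-j}\binom{d+1-j}{r-j}f_{j-1}
+(-1)^r\binom{d+1}{r}\sum_{i=0}^{r-1}(-1)^ib_i.$$
The homology of $\hat\Delta$ is the sum of the untwisted and twisted
homology of $\Delta$, so Poincar\'e duality gives
$b_i(\hat\Delta)=b_i(\Delta)+b_{d-1-i}(\Delta)$. The Euler characteristic
of the odd-dimensional manifold $\Delta$ is zero, which means that
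$$\sum_{i=0}^{r-1}(-1)^ib_{d-1-i}(\Delta)=\sum_{i=0}^{r-1}(-1)^ib_i(\Delta).$$
Both sums in the formula for $\gt_r$ therefore double when we pass to
$\hat\Delta$. Hence $\gt_r(\hat\Delta)=0$, and the lemma holds for
$\hat\Delta$.

The covering map is an isomorphism on the link of each vertex $\hat v$, and
so it identifies $C_{\hat v}$ with $C_v$. Part 1 for $\Delta$ follows. For
Part 2, lift $\tau$ to $C_{\hat v}$, apply Part 2 in $\hat\Delta$, and
project.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\gt_r(\Delta)=0$, and let $\Sigma$ be the union of the cones
$v\ast C_v$ over all $v\in V$. By Lemma \ref{glue}(2), the link of each
vertex $v$ in $\Sigma$ is exactly $C_v$. So if $v\in F\in\Sigma$, then the
link of $F$ in $\Sigma$ is the link of $F\setminus\{v\}$ in $C_v$. By Lemma
\ref{glue}(1) this link is acyclic when $F\in\Delta$ and is a homology
sphere otherwise. Thus $\Sigma$ is a $d$-dimensional homology manifold with
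boundary $\Delta$. If $\dim F\leq d-r$, then $F\setminus\{v\}$ has
dimension at most $(d-1)-r$ and lies in $\partial C_v=\lk_\Delta v$. So
$\Sigma$ is $(r-1)$-stacked.

The converse is known \cite{MN14, Ba}, but it takes only a few lines. Let
$\Delta$ be the boundary of an $(r-1)$-stacked $\Sigma$. The vertex links
of $\Sigma$ are $(r-1)$-stacked homology balls, so by
Eq.~(\ref{stacked-h}) the module $Z$ of $\Sigma$ vanishes in degree $r$.
Theorem \ref{exact}, applied to $\Sigma$, gives
\begin{equation}\label{Sigma}
h_r(\Sigma)=\binom{d+1}{r}\alpha_r(\Sigma)\qquad\mbox{and}\qquad
\beta_r(\Sigma)=0.
\end{equation}
Since $d-r\geq r$, the complexes $\Sigma$ and $\Delta$ have the same
$r$-skeleton. Hence $h_r(\Sigma)=g_r(\Delta)$ and
$\alpha_r(\Sigma)=\alpha_r(\Delta)$, and so $\gt_r(\Delta)=0$.
\end{proof}

\section{The $\mu$-numbers}\label{mu}

Theorem \ref{local} also decides when equality holds in a local form of
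Eq.~(\ref{GLB}). For a complex $L$ with $n$ vertices, and with induced
subcomplexes $L_W$, put
$$\sigma_j(L)=\frac1{n+1}\sum_W\frac{\beta_j(L_W)}{\binom{n}{|W|}}
\quad(j\geq-1),\qquad\mbox{and let}\qquad
\mu_j(\Delta)=\sum_{v\in V}\sigma_{j-1}(\lk v).$$
Here $\beta_{-1}(L_\emptyset)=1$. Up to normalization, these invariants are
those of \cite{BD, Ba}. The two statements below are Conjectures 1 and 2 of
\cite{Ba} under the assumption of the WLP. The inequalities are due to
Murai and Novik \cite{Mu, MuNo}, and Bagchi showed that stackedness implies
equality. The new part is that equality implies stackedness.

\begin{theorem}\label{sigma}
Let $L$ be an $(e-1)$-dimensional homology sphere with the WLP, and let
$0\leq\ell\leq(e-1)/2$. Then
$$\sum_{j=0}^\ell(-1)^{\ell-j}\sigma_{j-1}(L)\leq
\frac1{e+2}\sum_{j=0}^\ell(-1)^{\ell-j}\frac{g_j(L)}{\binom{e+1}{j}},$$
with equality if and only if $L$ is the boundary of an $\ell$-stacked
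homology ball.
\end{theorem}

\begin{proof}
We follow Murai's computation with graded Betti numbers and keep the error
terms. Let $(\Theta,\omega)$ be a Lefschetz pair, $A=\kk[L]/(\Theta)$, and
$c=n-e$. Extend $y_0=\omega$ to a basis $y_0,\dots,y_{c-1}$ of $A_1$, and
let $\epsilon_0,\dots,\epsilon_{c-1}$ be the corresponding generators of
the Koszul complex of $A$. In degree $m$ this complex has terms
$A_j\otimes\Lambda^{m-j}\kk^c$. By Hochster's formula for graded Betti
numbers, its homology at the $j$-th term has dimension
$\sum_{|W|=m}\beta_{j-1}(L_W)$.

Since $\omega$ is injective on $A_\ell$, the differential $\partial$ is
injective on the subspace
$U_m=A_\ell\otimes(\epsilon_0\wedge\Lambda^{m-\ell-1}\kk^c)$ of the
$\ell$-th term. More precisely, an element of $\partial U_m$ is determined
by its part that does not involve $\epsilon_0$. Write the rank of
$\partial$ on the $\ell$-th term as
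$h_\ell\binom{c-1}{m-\ell-1}+\delta_m$, so that $\delta_m\geq0$. Then
\begin{align}
\sum_{j=0}^\ell(-1)^{\ell-j}\sum_{|W|=m}\beta_{j-1}(L_W)
&=\sum_{j=0}^\ell(-1)^{\ell-j}h_j\binom c{m-j}
-h_\ell\binom{c-1}{m-\ell-1}-\delta_m\nonumber\\
&=\sum_{j=0}^\ell(-1)^{\ell-j}g_j\binom{c-1}{m-j}-\delta_m.\label{delta}
\end{align}
Multiply by $\left[(n+1)\binom nm\right]^{-1}=\int_0^1p^m(1-p)^{n-m}dp$ and
sum over $m$. The coefficient of $(-1)^{\ell-j}g_j$ becomes
$\int_0^1p^j(1-p)^{e+1-j}dp=\left[(e+2)\binom{e+1}j\right]^{-1}$. This
proves the inequality, and shows that equality holds exactly when all
$\delta_m$ vanish.

Suppose that they do. From $\delta_{\ell+1}=0$ we get
$A_{\ell+1}=\omega A_\ell$, so the operators $Y_a=\omega^{-1}y_a$ on
$A_\ell$ are defined. For $u\in A_\ell$ and $a,b\geq1$,
$$\partial\left(u\,\epsilon_a\wedge\epsilon_b
-(Y_au)\,\epsilon_0\wedge\epsilon_b
+(Y_bu)\,\epsilon_0\wedge\epsilon_a\right)
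=(y_bY_au-y_aY_bu)\,\epsilon_0.$$
Since $\delta_{\ell+2}=0$, this element lies in $\partial U_{\ell+2}$. Its
part not involving $\epsilon_0$ is zero, so it is zero. Hence the $Y_a$
commute. The $X_w$ are linear combinations of the $Y_a$, and Theorem
\ref{local} with $r=\ell+1$ provides the required ball.

Conversely, let $L$ bound an $\ell$-stacked homology ball $C$. Then $C$ and
$L$ have the same $\ell$-skeleton, so the left-hand side of
Eq.~(\ref{delta}) can be computed in $C$. By Eq.~(\ref{stacked-h}), an
Artinian reduction of $\kk[C]$ has Hilbert function $(g_0,\dots,g_\ell)$.
It is a quotient of a polynomial ring in $c-1$ variables, and the Euler
characteristic of its Koszul complex in degree $m$ gives Eq.~(\ref{delta})
with $\delta_m=0$.
\end{proof}

\begin{corollary}\label{mu-cor}
Let $\Delta$ be a $(d-1)$-dimensional homology manifold whose vertex links
have the WLP, and let $1\leq r\leq d/2$. Then
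$$g_r(\Delta)\geq\binom{d+1}r
\left[(-1)^r+\sum_{j=0}^{r-1}(-1)^{r-1-j}\mu_j(\Delta)\right],$$
with equality if and only if $\Delta$ is locally $(r-1)$-stacked.
\end{corollary}

\begin{proof}
Double counting gives
$\sum_vg_j(\lk v)=(j+1)g_{j+1}(\Delta)+(d+1-j)g_j(\Delta)$; see
\cite[Proposition 2.3]{Sw04}. Equivalently,
$$\frac1{(d+1)\binom dj}\sum_vg_j(\lk v)
=\frac{g_{j+1}(\Delta)}{\binom{d+1}{j+1}}+\frac{g_j(\Delta)}{\binom{d+1}j}.$$
Apply Theorem \ref{sigma} to every vertex link, with $e=d-1$ and
$\ell=r-1$, and add. The right-hand side telescopes to
$g_r(\Delta)/\binom{d+1}r-(-1)^r$.
\end{proof}

\section{Examples}\label{examples}

When $d=2r$ the equality cases of Theorem \ref{main} and Corollary
\ref{mu-cor} really differ. The vertex links of a cyclic $2r$-polytope are
boundaries of cyclic $(2r-1)$-polytopes, which are $(r-1)$-stacked. Yet
$g_r>0$ unless the polytope is a simplex. In this example Part 1 of Lemma
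\ref{glue} holds and Part 2 fails.

Our last result concerns the bound on Betti numbers conjectured by K\"uhnel
\cite[Conjecture 18]{Lu}. Under the WLP the bound itself is known
\cite{NS-DS, Mu, A}. Theorem \ref{main} adds information about equality,
now including the middle degree.

\begin{corollary}\label{Kuhnel}
Let $\Delta$ and $r$ be as in Theorem \ref{main}, and suppose that $\Delta$
has $n$ vertices. Then
$$\binom{d+1}r\beta_{r-1}(\Delta)\leq\binom{n-d+r-2}r.$$
If equality holds, then $\Delta$ is $(r-1)$-stacked. If in addition
$\chr\kk=p>0$, then $H_{r-1}(\Delta;\Z)$ has no element of order $p$.
\end{corollary}

\begin{proof}
The kernel of $\omega$ on $A_{r-1}$ is $N'_{r-1}$, by Theorem \ref{exact}
and Corollary \ref{coker}. So
$$\dim_\kk(A/\omega A)_r=\dim_\kk A_r-\dim_\kk B_{r-1}
=\gt_r+\binom{d+1}r\beta_{r-1}.$$
The ring $A/\omega A$ is generated by $n-d-1$ linear forms, so this number
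is at most $\binom{n-d+r-2}r$. This gives the bound, and shows that
equality in it forces $\gt_r=0$. Then $\Delta$ bounds an $(r-1)$-stacked
$\Sigma$. The two complexes have the same $r$-skeleton, and hence the same
$H_{r-1}(\,\cdot\,;\Z)$. An element of order $p$ in this group would give
$\beta_r(\Sigma)\neq0$, contradicting Eq.~(\ref{Sigma}).
\end{proof}

For instance, let $\Delta$ be any triangulation of the five-dimensional
manifold $SU(3)/SO(3)$, whose second integral homology group is $\Z/2\Z$.
Take $\chr\kk=2$, $d=6$, and $r=3$. The bound reads
$35\leq\binom{n-5}3$, which allows $n=12$. Corollary \ref{Kuhnel} rules out
equality, and so $n\geq13$. Thus the $13$-vertex triangulation of
$SU(3)/SO(3)$ in \cite{KL} is vertex-minimal.

\end{document}
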